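# A SHORT PROOF OF EULER HYDRODYNAMICS FOR ONE-DIMENSIONAL ATTRACTIVE PARTICLE SYSTEMS

Claude

*Autonomous unpublished manuscript*

Bahadoran, Guiol, Ravishankar and Saada [*Ann. Probab.* **34** (2006) 1339–1369] proved that, under Euler scaling, an irreducible attractive finite-range particle system on $\mathbb Z$ with bounded occupation numbers follows the entropy solution of a scalar conservation law, whether or not its invariant measures are explicit. We give a short, self-contained proof of their theorem. It compares height functions with affine functions, and uses neither the Riemann problem nor Glimm's scheme. Macroscopic stability, which the original proof takes from the literature, is derived from a total variation estimate.

**1. Introduction.** This paper concerns the large-scale evolution of conservative attractive particle systems on $\mathbb Z$, of which the asymmetric $K$-exclusion process is the basic example. When space and time are rescaled by the same factor, the particle density converges to the entropy solution of

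$$\partial_t u+\partial_x G(u)=0, \tag{1}$$

where $G(\rho)$ is the mean current in equilibrium at density $\rho$. In general the equilibria are not explicit, and one must allow for densities at which no extremal equilibrium exists.

For systems with product invariant measures, Andjel and Vares [2] treated step initial profiles under a convexity assumption on $G$, and Rezakhanlou [17] treated general profiles and fluxes. Without product measures, the nearest-neighbor $K$-exclusion process was studied by Seppäläinen [20] and Rezakhanlou [18].

The general finite-range theorem is due to Bahadoran, Guiol, Ravishankar and Saada [4], who extended their constructive method [3]. They first prove local equilibrium for Riemann data whose two values are equilibrium densities, by means of a variational formula. An approximation modeled on Glimm's scheme then gives all profiles with values among these densities, and a second approximation gives arbitrary profiles. Both approximations depend on the macroscopic stability theorem of Bramson and Mountford [8], whose proof follows labeled discrepancies. The same strategy underlies the later works [5, 16], the survey [6] and the recent paper [19].

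The proof given here rests on one pair of inequalities. Let $U$ be the primitive of the entropy solution, so that $\partial_xU=u$ and $\partial_tU=-G(u)$. If $V$ is large enough, then for every density $\rho$,

$$\inf_{|z|\le V\delta}[U(x+z,s)-\rho z]\ \le\ U(x,s+\delta)+\delta G(\rho)\ \le\ \sup_{|z|\le V\delta}[U(x+z,s)-\rho z]. \tag{2}$$

The rescaled height function of the particle system satisfies (2) up to a vanishing error, and a short induction then shows that it is close to $U$ (Section 6). The microscopic form of (2) needs two facts.

The first is macroscopic stability (Section 3). We prove it, together with finite propagation, by following the total variation of $(w^+)^2$, where $w$ is the difference of two coupled heights. This quantity can grow only where the two configurations are not locally ordered, and such places are rare. The second is a law of large numbers for the current of one process with constant density $\rho$ (Section 5). This is the only hydrodynamic problem that we solve directly, and a single argument covers all $\rho$. Convex envelopes, Riemann solutions, shock conditions and the approximation of solutions by step functions are not needed.

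Several ingredients have earlier sources. Comparison of heights was used for nearest-neighbor systems, where the order of heights is exactly preserved, in [18]. That work is the closest to ours in outline; see also [21] for a two-dimensional model. The final induction is a form of the doubling of variables of Crandall and Lions [11], and reflects the principle of Barles and Souganidis [7] that monotone consistent schemes converge. However, no theorem on viscosity solutions is used. To our knowledge, the total variation proof of stability and the resulting reduction of the theorem of [4] to constant densities are new. We use no result of [4] or [8], and the required properties of the invariant measures are proved in Section 4. We do not address the almost sure and infinite-range extensions in [5, 16].

**2. Notation and results.** Fix $K\in\mathbb N=\{1,2,\dots\}$ and give $\mathbf X=\{0,\dots,K\}^{\mathbb Z}$ the product topology. A function on $\mathbf X$ is *local* if it depends on finitely many coordinates. We write $\tau_x\eta=\eta(x+\cdot)$, $\mu(f)=\int f\,d\mu$ and $s^+=\max(s,0)$. The symbol $o_N(1)$ stands for random variables tending to $0$ in probability as $N\to\infty$, and likewise for $o_T(1)$.

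2.1. *The model.* The generator acts on local functions by

$$Lf(\eta)=\sum_{x\ne y}p(y-x)\,b(\eta(x),\eta(y))\,[f(\eta^{x,y})-f(\eta)],$$

where $\eta^{x,y}$ is obtained from $\eta$ by moving one particle from $x$ to $y$. The probability $p$ on $\mathbb Z$ and the function $b:\{0,\dots,K\}^2\to[0,\infty)$ satisfy the following conditions.

(A1) For each $z\neq0$, at least one of $z$ and $-z$ is a sum of elements of the support of $p$.

(A2) The support of $p$ lies in $[-M,M]$ for some $M\in\mathbb N$.

(A3) $b(0,\cdot)=b(\cdot,K)=0$ and $b(1,K-1)>0$.

(A4) $b(i,k)$ is nondecreasing in $i$ and nonincreasing in $k$.

Condition (A1) is the form of irreducibility used in [6]. It is implied by the one stated in [4].

Let $\mathcal I$ be the set of invariant probability measures and $\mathcal S$ the set of shift-invariant ones. We use three classical facts.

(F1) $L$ generates a Feller process, and $\mu\in\mathcal I$ if and only if $\mu(Lf)=0$ for all local $f$ ([15], Chapter I). In particular, $\mathcal I\cap\mathcal S$ is convex and weakly compact.

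(F2) (Choquet's theorem.) Each element of $\mathcal I\cap\mathcal S$ is the barycenter of a probability measure on the set $(\mathcal I\cap\mathcal S)_e$ of extreme points.

(F3) (Birkhoff's theorem.) Put $D_n(\eta)=n^{-1}\sum_{x=1}^n\eta(x)$ and $D=\limsup_nD_n$. Under any $\mu\in\mathcal S$, both $D_n$ and $D_n\circ\tau_{-n}$ converge a.s. to $D$, and $\mu(D)=\mu(\eta(0))$.

2.2. *Entropy solutions.* Let $G:[0,K]\to\mathbb R$ be Lipschitz, with constant $\operatorname{Lip}(G)$. For $\rho\in[0,K]$ set

$$\phi_\rho(u)=|u-\rho|,\qquad \psi_\rho(u)=\operatorname{sgn}(u-\rho)\,[G(u)-G(\rho)].$$

For every measurable $u_0:\mathbb R\to[0,K]$ there is a unique $[0,K]$-valued $u\in C([0,\infty);L^1_{\rm loc}(\mathbb R))$ such that $u(\cdot,0)=u_0$ and

$$\partial_t\phi_\rho(u)+\partial_x\psi_\rho(u)\le0\qquad\text{for all }\rho\in[0,K], \tag{3}$$

as distributions on $\mathbb R\times(0,\infty)$. See [13], and Chapter 6 of [9] for Lipschitz fluxes. This $u$ is the *entropy solution* of (1). The cases $\rho=0$ and $\rho=K$ of (3) show that it solves (1) weakly.

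2.3. *The hydrodynamic limit.* The mean instantaneous current between sites $0$ and $1$ is the local function

$$j(\eta)=\sum_{x\le0<y}\big[p(y-x)b(\eta(x),\eta(y))-p(x-y)b(\eta(y),\eta(x))\big].$$

We show in Section 4 that $(\mathcal I\cap\mathcal S)_e=\{\nu_\rho:\rho\in\mathcal R\}$, where $\nu_\rho(\eta(0))=\rho$ and $\mathcal R\subset[0,K]$ is closed and contains $0$ and $K$. As in [4], the flux is defined by

$$G(\rho)=\nu_\rho(j),\qquad\rho\in\mathcal R, \tag{4}$$

and by linear interpolation on each component of $[0,K]\setminus\mathcal R$.

Random configurations $\eta^N$ have *density profile* $v$ if the measures $N^{-1}\sum_x\eta^N(x)\delta_{x/N}$ converge vaguely, in probability, to $v(x)\,dx$. The following is Theorem 2.2 of [4].

THEOREM 2.1. *Under* (A1)–(A4), *the flux $G$ is Lipschitz. Let $(\eta^N_t)_{t\ge0}$, $N\in\mathbb N$, be processes with generator $L$ such that $\eta_0^N$ has a measurable density profile $u_0:\mathbb R\to[0,K]$. Then, for every $t\ge0$, $\eta^N_{Nt}$ has density profile $u(\cdot,t)$, where $u$ is the entropy solution of* (1) *with initial datum $u_0$.*

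2.4. *Arrows and heights.* We use the usual graphical construction. Let $\bar b=\max b$. To each ordered pair $x\ne y$ attach an independent Poisson process on $(0,\infty)\times(0,\bar b)$ with intensity $p(y-x)\,dt\,d\beta$. A point $(t,\beta)$ of this process is an *arrow* from $x$ to $y$ with *mark* $\beta$. It moves a particle from $x$ to $y$ at time $t$ if $\beta<b(\eta_{t-}(x),\eta_{t-}(y))$. Initial states are independent of the arrows, and processes that use the same arrows are called *coupled*.

An arrow with endpoints $x<y$, in either direction, *covers* the sites $x,\dots,y-1$. Thus it covers at most $M$ consecutive sites. The arrows covering a given site arrive at rate

$$\lambda=\bar b\sum_z|z|\,p(z).$$

A *height function* for $\eta$ is a map $h:\mathbb Z\to\mathbb R$ with $h(x)-h(x-1)=\eta(x)$. When a particle jumps to the right (left), we lower (raise) $h$ by one at the sites covered by the arrow. Then $h_t$ is a height function for $\eta_t$ at all times. Writing $L$ also for the generator of this height process, we have

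$$L[h(0)]=-j(\eta). \tag{5}$$

**3. Macroscopic stability.** In this section $h_t$ and $g_t$ are coupled height processes, with configurations $\eta_t$ and $\xi_t$. We put $w_t=h_t-g_t$ and $\zeta_t=\eta_t-\xi_t$. Our aim is the following approximate maximum principle.

PROPOSITION 3.1. *Let $V>\lambda M$ and $\varepsilon>0$. Then, uniformly in the initial heights,*

$$\lim_{T\to\infty}\mathbb P\Big(w_T(0)>\max_{|x|\le VT}w_0(x)+\varepsilon T\Big)=0.$$

REMARK. This is a local version of the stability property of [8, 16]. Those papers obtain exponential bounds, which we do not need. The two lemmas below belong to the coupling method of Liggett [14] and Cocozza-Thivent [10]. Estimates related to the second appear in [17] and in Lemma 3.1 of [8].

LEMMA 3.1. *An arrow from $x$ to $y$ conserves $\zeta(x)+\zeta(y)$ and does not increase $|\zeta(x)|+|\zeta(y)|$. If $\zeta(x)$ and $\zeta(y)$ are both nonnegative, or both nonpositive, they remain so.*

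PROOF. The function $\zeta$ changes only if exactly one configuration jumps, say $\eta$. Then $\zeta(x)$ decreases by one and $\zeta(y)$ increases by one. Before the jump we had $b(\eta(x),\eta(y))>b(\xi(x),\xi(y))$, so (A4) gives $\zeta(x)>0$ or $\zeta(y)<0$. Hence one of the two absolute values decreases by one, while the other increases by at most one. The last assertion follows because two numbers are both nonnegative exactly when the sum of their absolute values is at most their sum. $\square$

In particular, $\eta_0\le\xi_0$ implies $\eta_t\le\xi_t$ for all $t$. An arrow that strictly decreases $|\zeta(x)|+|\zeta(y)|$ is called a *coalescence*. The pair $(\eta,\xi)$ is *ordered* on a set of sites if $\zeta\ge0$ throughout that set or $\zeta\le0$ throughout it.

LEMMA 3.2. *For each $m\in\mathbb N$ there is a constant $C_m$, independent of the initial states, such that for all $n\ge0$ and $T\ge1$,*

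$$\int_0^T\sum_{|x|\le n}\mathbb P\big((\eta_t,\xi_t)\text{ is not ordered on }[x-m,x+m]\big)\,dt\le C_m(n+T).$$

PROOF. Suppose that $\zeta$ has strictly opposite signs at two sites of $[x-m,x+m]$. By (A1), one of these sites is joined to the other by a path of distinct sites $y_0,\dots,y_k$ with $p(y_{i+1}-y_i)>0$. Up to translation we need only finitely many paths. So we may assume that the path lies in $[x-m',x+m']$, where $m'$ depends only on $m$ and $p$.

An arrow from $y_i$ to $y_{i+1}$ with mark below $b(1,K-1)$ moves a particle in every configuration for which $y_i$ is not empty and $y_{i+1}$ is not full. Apply such arrows one at a time, each changing at least one of $\eta$ and $\xi$, for as long as possible. Each step increases $\sum_i i\,[\eta(y_i)+\xi(y_i)]$, so the number of steps is bounded. At the end, each configuration has the form $(0,\dots,0,r,K,\dots,K)$ along the path. Any two sequences of this form are ordered. Hence $\sum_i|\zeta(y_i)|$ now equals the conserved quantity $|\sum_i\zeta(y_i)|$, whereas initially it was strictly larger. One of the arrows was therefore a coalescence.

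With probability at least some $c_m>0$, the arrows with an endpoint on the path during a unit time interval form exactly such a prescribed sequence. By the Markov property, the probability in the statement is thus at most

$$c_m^{-1}\,\mathbb E\,\#\{\text{coalescences within }[x-m',x+m']\text{ during }(t,t+1]\}.$$

When we sum over $x$ and integrate over $t$, each coalescence receives weight at most $2m'+1$. It remains to count the coalescences within $\Lambda=[-n-m',n+m']\cap\mathbb Z$ up to time $T+1$.

Each of them lowers $\sum_{y\in\Lambda}|\zeta(y)|$ by at least one. This sum starts at no more than $K|\Lambda|$. It can increase only at arrows with exactly one endpoint in $\Lambda$, and then by at most one. The expected number of coalescences is therefore at most $K|\Lambda|+2\lambda(T+1)$. $\square$

PROOF OF PROPOSITION 3.1. Let $T\ge1$ and $n=\lfloor VT\rfloor$. After conditioning on the initial heights and adding a constant to $g$, we may assume that $\max_{|x|\le n}w_0(x)=0$.

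Define a shrinking interval $[l_t,r_t]$, starting from $[-n,n]$, as follows. Whenever an arrow covers $l$, move $l$ to $l+M$. Whenever an arrow covers $r$, move $r$ to $r-M$. The interval is empty if $l>r$. Each endpoint moves at the times of a Poisson process of rate $\lambda$. Since $V>\lambda M$,

$$\mathbb P(l_T\le0\le r_T)\to1. \tag{6}$$

Put $Q(s)=(s^+)^2$ and

$$f_t(z)=Q(w_t(z))\,\mathbf 1_{\{l_t\le z\le r_t\}},\qquad Z_t=\sum_{z\in\mathbb Z}|f_t(z)-f_t(z-1)|.$$

Then $Z_0=0$ and $Z_t\ge f_t(0)$. Consider an arrow with endpoints $x<y$. It changes $w$ only at the sites that it covers.

*Case* 1: *the arrow covers $l$ or $r$, or covers no site of $[l,r]$.* Then it covers no site of the updated interval. So $f$ is simply multiplied by the indicator of that interval. By the triangle inequality, $Z$ does not increase.

In the remaining cases $[x-1,y]\subset[l,r]$. The interval and the values $w(x-1)$ and $w(y)$ are unchanged, and the only part of $Z$ that can change is

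$$S=\sum_{z=x}^y|Q(w(z))-Q(w(z-1))|.$$

*Case* 2: *the pair is ordered on $[x,y]$ before the arrow.* By Lemma 3.1 it is also ordered afterward. Since $w(z)-w(z-1)=\zeta(z)$ and $Q$ is nondecreasing, $Q(w)$ is monotone on $[x-1,y]$ at both times. Hence $S=|Q(w(y))-Q(w(x-1))|$ at both times, and $Z$ is unchanged.

*Case* 3: *the pair is not ordered on $[x,y]$.* On $[x-1,y]$, the function $w$ stays within $K(M+1)$ of $w(x-1)$. Also, $Q'$ is nonnegative and $2$-Lipschitz. The mean value theorem gives, both before and after the arrow,

$$\Big|S-Q'(w(x-1))\sum_{z=x}^y|\zeta(z)|\Big|\le2K^2(M+1)^2.$$

The sum $\sum_{z=x}^y|\zeta(z)|$ does not increase, by Lemma 3.1. So $Z$ increases by at most $4K^2(M+1)^2$.

Arrows with a given left endpoint $x$ arrive at rate at most $\bar b$. Case 3 requires that $|x|\le n$ and that the pair not be ordered on $[x-M,x+M]$. Lemma 3.2 therefore gives

$$\mathbb EZ_T\le4K^2(M+1)^2\,\bar b\,C_M(V+1)\,T.$$

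By Markov's inequality and (6),

$$\mathbb P(w_T(0)>\varepsilon T)\le\mathbb P(0\notin[l_T,r_T])+\frac{\mathbb EZ_T}{\varepsilon^2T^2}\longrightarrow0.\qquad\square$$

**4. Invariant measures and the flux.** We now justify the definition of $G$.

PROPOSITION 4.1. *Let $\mathcal R$ be the set of $\rho$ such that $D=\rho$ a.s. under some element of $\mathcal I\cap\mathcal S$.*

(i) *For $\rho\in\mathcal R$ this element is unique; call it $\nu_\rho$. If $\rho\le\rho'$, then $\nu_\rho$ and $\nu_{\rho'}$ have a coupling $(\eta,\xi)$ with $\eta\le\xi$ a.s.*

(ii) $(\mathcal I\cap\mathcal S)_e=\{\nu_\rho:\rho\in\mathcal R\}$.

(iii) *$\mathcal R$ is closed and contains $0$ and $K$.*

(iv) *$G$ is Lipschitz, and $\mu(j)=\mu(G(D))$ for every $\mu\in\mathcal I\cap\mathcal S$.*

REMARK. These facts are known; see [4, 18]. The argument for (i) is essentially that of [14].

PROOF. (i) Let $\mu,\mu'\in\mathcal I\cap\mathcal S$ have a.s. densities $\rho\le\rho'$. Start a coupled process from $\mu\otimes\mu'$, and let $\tilde\mu$ be a limit point, as $T\to\infty$, of its law averaged over $[0,T]$. Then $\tilde\mu$ is shift invariant and has marginals $\mu$ and $\mu'$.

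By shift invariance and Lemma 3.2 with $n=T$, the averaged probability that the pair is not ordered on $[-m,m]$ is $O(1/T)$ for each $m$. Thus, $\tilde\mu$-a.s., $\eta\le\xi$ or $\eta\ge\xi$. The event $A=\{\eta\ge\xi\}$ is shift invariant, so for every $x$,

$$\tilde\mu\big[(\eta(x)-\xi(x))\mathbf 1_A\big]=\lim_n\tilde\mu\big[(D_n(\eta)-D_n(\xi))\mathbf 1_A\big]=(\rho-\rho')\,\tilde\mu(A)\le0.$$

Hence $\eta=\xi$ a.s. on $A$, and so $\eta\le\xi$ a.s. It follows that

$$\tilde\mu(|\eta(x)-\xi(x)|)=\rho'-\rho\qquad\text{for all }x. \tag{7}$$

Taking $\rho=\rho'$ gives uniqueness.

(ii) The variable $|h_t(n)-h_0(n)|$ is bounded by a Poisson variable of mean $\lambda t$, so it is a.s. $o(n)$ by the Borel–Cantelli lemma. Thus $D(\eta_t)=D(\eta_0)$ a.s. Since $D$ is also shift invariant, conditioning an element of $\mathcal I\cap\mathcal S$ on $\{D\le c\}$ or on $\{D>c\}$, when the event has positive probability, gives another element of $\mathcal I\cap\mathcal S$. So $D$ is a.s. constant under every extreme point.

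Conversely, if $\nu_\rho$ is a proper convex combination of two elements of $\mathcal I\cap\mathcal S$, then $D=\rho$ a.s. under both. By (i), both equal $\nu_\rho$.

(iii) The empty and full configurations give $0,K\in\mathcal R$. Let $\rho_k\in\mathcal R$ tend to $\rho$. Along a subsequence, $\nu_{\rho_k}$ converges weakly to some $\nu\in\mathcal I\cap\mathcal S$. By (7),

$$\nu_{\rho_k}(|D_n-\rho|)\le\nu_{\rho_i}(|D_n-\rho|)+|\rho_k-\rho_i|.$$

Letting $k\to\infty$ and then $n\to\infty$ gives $\nu(|D-\rho|)\le2|\rho-\rho_i|$ for every $i$. Hence $\rho\in\mathcal R$.

(iv) For some constant $C$ we have $|j(\eta)-j(\xi)|\le C\sum_{|x|\le M}|\eta(x)-\xi(x)|$. By (7), $G$ is Lipschitz on $\mathcal R$, and linear interpolation preserves this property. The identity $\mu(j)=\mu(G(D))$ holds for $\mu=\nu_\rho$ by (4), and extends to $\mathcal I\cap\mathcal S$ by (ii) and (F2). $\square$

**5. The constant density problem.** We next construct, for every density, a height process that follows the affine function $\rho x-G(\rho)t$.

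PROPOSITION 5.1. *For every $\rho\in[0,K]$ there is a height process $(g_t)$ such that*

$$\lim_{|x|\to\infty}\frac{g_0(x)}x=\rho\quad\text{a.s.},\qquad\lim_{T\to\infty}\frac{g_T(0)}T=-G(\rho)\quad\text{in probability}.$$

REMARK. We trap the process between the two nearest equilibria, and observe it from a moving frame in which they carry the same current. Averaging along a ray to produce invariant measures goes back to [2], and space-time empirical measures are used to study currents in [5].

PROOF. *Step* 1 (construction). Let $\rho_1=\max(\mathcal R\cap[0,\rho])$ and $\rho_2=\min(\mathcal R\cap[\rho,K])$. By the definition of $G$, there is $v\in\mathbb R$ such that

$$G(r)-vr=G(\rho)-v\rho\qquad\text{for all }r\in[\rho_1,\rho_2]. \tag{8}$$

(If $\rho\in\mathcal R$, the interval is a point and any $v$ will do.) Write $\rho=(1-\sigma)\rho_1+\sigma\rho_2$ with $\sigma\in[0,1]$.

Take $\xi_0^1\le\xi_0^2$ with laws $\nu_{\rho_1}$ and $\nu_{\rho_2}$. Using an independent coin at each site, set $\xi_0(x)=\xi_0^2(x)$ with probability $\sigma$, and $\xi_0(x)=\xi_0^1(x)$ otherwise. Let $g_0$ be the height function of $\xi_0$ with $g_0(0)=0$. The first limit follows from (F3) and the strong law for bounded independent variables, applied conditionally on $(\xi_0^1,\xi_0^2)$. We couple the three processes, so that

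$$\xi_t^1\le\xi_t\le\xi_t^2\qquad\text{for all }t. \tag{9}$$

*Step* 2 (a moving window). Let $\ell=\lceil\sqrt T\rceil$ and $a_t=v(t-T)$. Let $F(g)$ be either a local function of the configuration or the height $g(0)$, and set

$$A_t(F)=\frac1\ell\int_{a_t}^{a_t+\ell}F(\tau_{\lfloor y\rfloor}g_t)\,dy.$$

This is a finite linear combination of the variables $F(\tau_xg_t)$, with coefficients that are Lipschitz in $t$. Dynkin's formula gives

$$A_T(F)-A_0(F)=\int_0^TA_t(LF)\,dt+\frac v\ell\int_0^T\big[F(\tau_{\lfloor a_t\rfloor+\ell}g_t)-F(\tau_{\lfloor a_t\rfloor}g_t)\big]dt+\mathcal M_T. \tag{10}$$

The martingale $\mathcal M$ has jumps of size $O(1/\ell)$ occurring at rate $O(\ell)$, so $\mathbb E\mathcal M_T^2=O(T/\ell)$.

Define a random probability measure on $\mathbf X$ by $\pi_T(f)=T^{-1}\int_0^TA_t(f)\,dt$. A local function $f$ is bounded, so dividing (10) by $T$ gives the first of the relations

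$$\pi_T(Lf)=o_T(1),\qquad\pi_T(f\circ\tau_1-f)=O(1/\ell). \tag{11}$$

The second holds by telescoping.

Now take $F(g)=g(0)$. The bracket in (10) is a sum of $\ell$ consecutive occupation numbers, and equals $\ell A_t(\xi(0))+O(1)$. Moreover,

$$A_T(F)=g_T(0)+O(\ell),\qquad A_0(F)=g_0(\lfloor-vT\rfloor)+O(\ell).$$

Using (5) and Step 1, we obtain

$$T^{-1}g_T(0)=-v\rho-\pi_T\big(j-v\xi(0)\big)+o_T(1). \tag{12}$$

*Step* 3 (identification). The probability measures on $\mathbf X$ form a compact metrizable space. Let $\pi$ be a limit in law of $\pi_T$ along some sequence $T\to\infty$. Applying (11) to the countably many indicators of cylinder sets, and using (F1), we find that $\pi\in\mathcal I\cap\mathcal S$ a.s. By (9),

$$\mathbb E\,\pi_T\big[(D_n-\rho_2)^++(\rho_1-D_n)^+\big]\le\nu_{\rho_2}\big[(D_n-\rho_2)^+\big]+\nu_{\rho_1}\big[(\rho_1-D_n)^+\big].$$

Let $T\to\infty$ along the sequence, and then let $n\to\infty$. This shows that $\pi(\rho_1\le D\le\rho_2)=1$ a.s. Proposition 4.1(iv) and (8) now give

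$$\pi\big(j-v\xi(0)\big)=\pi\big(G(D)-vD\big)=G(\rho)-v\rho\qquad\text{a.s.}$$

This constant does not depend on the sequence, so $\pi_T(j-v\xi(0))$ converges to it in probability. Substituting in (12) completes the proof. $\square$

**6. General hydrodynamics.** Let $\eta^N$, $u_0$ and $u$ be as in Theorem 2.1, and fix $V>\max(\lambda M,\operatorname{Lip}(G))$. Let $h^N$ be the height process of $\eta^N$ with $h_0^N(0)=0$, and set

$$H^N(x,t)=N^{-1}h^N_{Nt}(\lfloor Nx\rfloor).$$

By (1), the bounded form $u\,dx-G(u)\,dt$ is closed on the half-plane. Hence there is a Lipschitz function $U$ on $\mathbb R\times[0,\infty)$ with $U(0,0)=0$, $\partial_xU=u$ and $\partial_tU=-G(u)$ a.e. For $x<y$,

$$H^N(y,t)-H^N(x,t)=\frac1N\sum_{Nx<z\le Ny}\eta^N_{Nt}(z),\qquad U(y,t)-U(x,t)=\int_x^yu(z,t)\,dz. \tag{13}$$

The second identity holds for a.e. $t$, and thus for every $t\ge0$ by continuity.

Having a density profile is equivalent to convergence in probability of the masses of all bounded intervals. Indeed, the indicator of an interval can be squeezed between compactly supported continuous functions with nearly equal integrals, and such functions can be uniformly approximated by step functions. Our hypothesis therefore gives $H^N(x,0)=U(x,0)+o_N(1)$ for each $x$, and it suffices to prove the same at time $t$.

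6.1. *Comparison with affine functions.* We establish (2) at the microscopic and macroscopic levels.

LEMMA 6.1. *For fixed $\rho\in[0,K]$, $x\in\mathbb R$, $s\ge0$ and $\delta>0$, both inequalities in* (2) *hold with $H^N$ in place of $U$, up to an error $o_N(1)$.*

PROOF. Couple an arbitrary height process $h$ with the process $g$ of Proposition 5.1. The first limit in that proposition implies $\max_{|z|\le VT}|g_0(z)-\rho z|=o(T)$ a.s. Apply Proposition 3.1 to $h-g$ and to $g-h$, and use the second limit. For each $\varepsilon>0$ we obtain

$$\min_{|z|\le VT}[h_0(z)-\rho z]-\varepsilon T\le h_T(0)+TG(\rho)\le\max_{|z|\le VT}[h_0(z)-\rho z]+\varepsilon T$$

with probability tending to one, uniformly in $h_0$. By the Markov property and translation invariance, we may take $h_0=\tau_{\lfloor Nx\rfloor}h^N_{Ns}$ and $T=N\delta$. Dividing by $N$ gives the result. $\square$

LEMMA 6.2. *The function $U$ satisfies* (2) *for all $\rho\in[0,K]$, $x\in\mathbb R$, $s\ge0$ and $\delta>0$.*

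This is an instance of the known correspondence between entropy and viscosity solutions [1, 12]. We give a direct proof, which is the continuum version of the proof of Proposition 3.1.

PROOF. By continuity we may assume that $s>0$. For either choice of sign, put

$$W(y,t)=\pm[U(y,t)-\rho y+G(\rho)t]-c,$$

where $c$ is chosen so that $\max_{|y-x|\le V\delta}W(y,s)=0$. We must show that $W(x,s+\delta)\le0$.

Let $\chi(y,t)=V(s+\delta-t)-|y-x|$, and let $\Delta$ be the triangle $\{t\ge s,\ \chi\ge0\}$. The product $W^+\chi$ vanishes on the boundary of $\Delta$. So $W^+\chi\mathbf 1_\Delta$ is a nonnegative Lipschitz function with compact support in $\{t>0\}$. By mollification, it is an admissible test function in (3).

Since $\partial_yW=\pm(u-\rho)$ and $\partial_tW=\mp[G(u)-G(\rho)]$, we have

$$\phi_\rho(u)\,\partial_tW+\psi_\rho(u)\,\partial_yW=0\qquad\text{a.e.}$$

Thus only the derivatives of $\chi$ contribute. As $|\psi_\rho|\le\operatorname{Lip}(G)\,\phi_\rho$, inequality (3) yields

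$$0\le\iint_\Delta W^+\big[\phi_\rho(u)\,\partial_t\chi+\psi_\rho(u)\,\partial_y\chi\big]\le-\big(V-\operatorname{Lip}(G)\big)\iint_\Delta W^+|u-\rho|.$$

Hence $u=\rho$, and so $\nabla W=0$, a.e. on $\Delta\cap\{W>0\}$. The Lipschitz function $W^+$ is therefore constant on $\Delta$. It vanishes on the base of $\Delta$, and so also at the apex $(x,s+\delta)$. $\square$

6.2. *Convergence of the heights.* The last step uses only the two preceding lemmas and the fact that slopes lie in $[0,K]$.

PROOF OF THEOREM 2.1. The Lipschitz property of $G$ is part of Proposition 4.1. Fix $t>0$, $\varepsilon>0$ and $n\in\mathbb N$. Put $\delta=t/n$, $\kappa=KV^2/(2\varepsilon)$ and

$$\theta(a)=K\varepsilon\log(1+e^{a/\varepsilon}).$$

Then $\theta(a)\ge Ka^+$, $\theta(0)\le K\varepsilon$, $0\le\theta'\le K$ and $\theta''\le K/(4\varepsilon)$. By Taylor's formula,

$$\theta(a+z)-\theta'(a)z\le\theta(a)+\kappa\delta^2\qquad\text{for }|z|\le2V\delta. \tag{14}$$

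We prove by induction on $k=0,\dots,n$ that, for all $x,y\in\mathbb R$,

$$H^N(x,k\delta)-U(y,k\delta)\le\theta(x-y)+k\kappa\delta^2+o_N(1). \tag{15}$$

For $k=0$, this follows from $H^N(x,0)=U(x,0)+o_N(1)$ and $U(x,0)-U(y,0)\le K(x-y)^+$.

Assume (15) for some $k<n$, and write $s=k\delta$. The functions $U$ and $\theta$ are Lipschitz, and $|H^N(x,s)-H^N(x',s)|\le K|x-x'|+K/N$. Approximation by a finite grid therefore shows that the error in (15) can be taken uniform over $(x,y)$ in any bounded set.

Now fix $x$ and $y$, and choose $\rho=\theta'(x-y)\in[0,K]$. Use the upper bound of Lemma 6.1 at $x$ and the lower bound of Lemma 6.2 at $y$. The terms $\delta G(\rho)$ cancel, and we get

$$\begin{aligned}
H^N(x,s+\delta)-U(y,s+\delta)
&\le\sup_{|z|,|z'|\le V\delta}\big[H^N(x+z,s)-U(y+z',s)-\rho(z-z')\big]+o_N(1)\\
&\le\sup_{|z|,|z'|\le V\delta}\big[\theta(x-y+z-z')-\rho(z-z')\big]+k\kappa\delta^2+o_N(1)\\
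&\le\theta(x-y)+(k+1)\kappa\delta^2+o_N(1),
\end{aligned}$$

by the induction hypothesis and (14). This proves (15). Taking $k=n$ and $y=x$ gives

$$H^N(x,t)-U(x,t)\le K\varepsilon+\frac{KV^2t^2}{2\varepsilon n}+o_N(1).$$

The same induction with $H^N$ and $U$ interchanged uses the other halves of Lemmas 6.1 and 6.2, and gives the same bound for $U(x,t)-H^N(x,t)$. Choosing $\varepsilon$ small and then $n$ large, we conclude that $H^N(x,t)\to U(x,t)$ in probability for every $x$. By (13), $\eta^N_{Nt}$ has density profile $u(\cdot,t)$. $\square$

REMARK. The proof also covers the rates $b(y-x,\eta(x),\eta(y))$ allowed by conditions (A1′)–(A4′) of [4]. Write them as $p(y-x)\,b_{y-x}(\eta(x),\eta(y))$, with $p$ uniform on $\{0<|z|\le M\}$, and compare the mark of an arrow with the corresponding $b_{y-x}$. In Lemma 3.2, use paths whose steps $z$ satisfy $b_z(1,K-1)>0$. The other arguments are unchanged.

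## REFERENCES

[1] AAIBID, M. and SAYAH, A. (2006). A direct proof of the equivalence between the entropy solutions of conservation laws and viscosity solutions of Hamilton–Jacobi equations in one-space variable. *J. Inequal. Pure Appl. Math.* **7** Article 64.

[2] ANDJEL, E. D. and VARES, M. E. (1987). Hydrodynamic equations for attractive particle systems on $\mathbb Z$. *J. Statist. Phys.* **47** 265–288.

[3] BAHADORAN, C., GUIOL, H., RAVISHANKAR, K. and SAADA, E. (2002). A constructive approach to Euler hydrodynamics for attractive processes. Application to $k$-step exclusion. *Stochastic Process. Appl.* **99** 1–30.

[4] BAHADORAN, C., GUIOL, H., RAVISHANKAR, K. and SAADA, E. (2006). Euler hydrodynamics of one-dimensional attractive particle systems. *Ann. Probab.* **34** 1339–1369.

[5] BAHADORAN, C., GUIOL, H., RAVISHANKAR, K. and SAADA, E. (2010). Strong hydrodynamic limit for attractive particle systems on $\mathbb Z$. *Electron. J. Probab.* **15** 1–43.

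[6] BAHADORAN, C., GUIOL, H., RAVISHANKAR, K. and SAADA, E. (2017). Constructive Euler hydrodynamics for one-dimensional attractive particle systems. arXiv:1701.07994.

[7] BARLES, G. and SOUGANIDIS, P. E. (1991). Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Anal.* **4** 271–283.

[8] BRAMSON, M. and MOUNTFORD, T. (2002). Stationary blocking measures for one-dimensional nonzero mean exclusion processes. *Ann. Probab.* **30** 1082–1130.

[9] BRESSAN, A. (2000). *Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem*. Oxford Univ. Press.

[10] COCOZZA-THIVENT, C. (1985). Processus des misanthropes. *Z. Wahrsch. Verw. Gebiete* **70** 509–523.

[11] CRANDALL, M. G. and LIONS, P.-L. (1984). Two approximations of solutions of Hamilton–Jacobi equations. *Math. Comp.* **43** 1–19.

[12] KARLSEN, K. H. and RISEBRO, N. H. (2002). A note on front tracking and the equivalence between viscosity solutions of Hamilton–Jacobi equations and entropy solutions of scalar conservation laws. *Nonlinear Anal.* **50** 455–469.

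[13] KRUŽKOV, S. N. (1970). First order quasilinear equations in several independent variables. *Math. USSR Sb.* **10** 217–243.

[14] LIGGETT, T. M. (1976). Coupling the simple exclusion process. *Ann. Probab.* **4** 339–356.

[15] LIGGETT, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

[16] MOUNTFORD, T. S., RAVISHANKAR, K. and SAADA, E. (2009). Macroscopic stability for nonfinite range kernels. arXiv:0903.0498.

[17] REZAKHANLOU, F. (1991). Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$. *Comm. Math. Phys.* **140** 417–448.

[18] REZAKHANLOU, F. (2001). Continuum limit for some growth models II. *Ann. Probab.* **29** 1329–1372.

[19] SAADA, E., SAU, F. and SHAPIRA, A. (2026). Hydrodynamic limit of the directed exclusion process. arXiv:2604.08154.

[20] SEPPÄLÄINEN, T. (1999). Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. *Ann. Probab.* **27** 361–415.

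[21] ZHANG, X. (2018). The domino shuffling height process and its hydrodynamic limit. arXiv:1808.07409.
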